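# A short proof of the Echterhoff–Williams classification of locally inner actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group with a representation group $H$ and compactly generated abelianization. Echterhoff and Williams classified the $C_0(X)$-linear actions of $G$ on $C_0(X,\mathcal K)$, computed the equivariant Brauer group of a trivial $G$-space, and classified locally inner actions. We give a short proof of all three results. A phase normalization shows that the actions in question are locally implemented by unitary representations of $H$. The transition functions and central characters of these representations form a complete invariant, and one formula realizes every value of it.

## 1. The theorems

Throughout, $G$ is a second countable locally compact group and $X$ is a second countable locally compact Hausdorff space. The C\*-algebras acted on are separable, and actions are point-norm continuous. Let $\Gamma=\widehat{G_{\rm ab}}$ be the group of continuous characters of $G$, and let $\underline\Gamma$ be the sheaf of continuous $\Gamma$-valued functions on $X$.

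A *cocycle* is a Borel function $\omega:G^2\to\mathbb T$ satisfying $\omega(s,t)\omega(st,r)=\omega(s,tr)\omega(t,r)$ everywhere. The *coboundaries* are the functions $\partial f(s,t)=f(s)f(t)\overline{f(st)}$ with $f:G\to\mathbb T$ Borel. The quotient $H^2(G,\mathbb T)$ has Moore's topology. This is the quotient of the topology of convergence in measure, for a finite measure equivalent to Haar measure.

The group $G$ is *smooth* if it has a *representation group*. This is a second countable locally compact central extension
$$1\to Z\to H\xrightarrow{\,q\,}G\to1$$
for which the transgression
$$\operatorname{tg}:\widehat Z\to H^2(G,\mathbb T),\qquad \chi\mapsto[\omega_\chi],\qquad \omega_\chi(s,t)=\chi\bigl(c(s)c(t)c(st)^{-1}\bigr),$$
is bijective. Here $c:G\to H$ is a fixed Borel section.

Actions $\alpha,\alpha'$ on $A$ are *exterior equivalent*, written $\alpha\sim\alpha'$, if there is a strictly continuous $w:G\to UM(A)$ with
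$$\alpha'_s=\operatorname{Ad}w_s\circ\alpha_s,\qquad w_{st}=w_s\alpha_s(w_t).$$

A $C_0(X)$-linear action $\beta$ on $C_0(X,\mathcal K)$ is the same as a family of homomorphisms $\beta^x:G\to\operatorname{Aut}\mathcal K$ with $\beta^x_s$ jointly continuous. Let $\mathcal E_G(X)$ be the set of exterior equivalence classes of these actions. Its product is the balanced tensor product $\otimes_X$, using $\mathcal K\otimes\mathcal K\cong\mathcal K$. If $\beta^x=\operatorname{Ad}V$ with $V$ Borel, then $V_sV_t=\omega(s,t)V_{st}$ for a cocycle $\omega$, the *multiplier* of $V$. The *Mackey obstruction* is $\Phi(\beta)(x)=[\omega]$.

We write $A\in\mathcal{CR}(X)$ if $X$ is the complete regularization of $\operatorname{Prim}A$. This means that there is a continuous surjection $\tau:\operatorname{Prim}A\to X$ with $C_b(\operatorname{Prim}A)=C_b(X)\circ\tau$. For open $U\subseteq X$, let $A_U$ be the ideal with primitive spectrum $\tau^{-1}(U)$. An action $\alpha$ is *locally inner* if $X$ is covered by open sets $U$ such that every $\alpha_s$ restricts to an inner automorphism of $A_U$.

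**Theorem A** ([EW, Theorem 5.4, Corollary 5.5]). *If $G$ is smooth, then $\Phi:\mathcal E_G(X)\to C(X,H^2(G,\mathbb T))$ is a split surjection of abelian groups. If moreover $G_{\rm ab}$ is compactly generated, then*
$$\mathcal E_G(X)\cong H^1(X,\underline\Gamma)\oplus C(X,H^2(G,\mathbb T)),$$
*and the equivariant Brauer group of the trivial $G$-space $X$ is*
$$\operatorname{Br}_G(X)\cong H^1(X,\underline\Gamma)\oplus C(X,H^2(G,\mathbb T))\oplus H^3(X;\mathbb Z).$$

**Theorem B** ([EW, Theorem 6.3]). *Let $G$ be smooth with $G_{\rm ab}$ compactly generated, and let $A\in\mathcal{CR}(X)$. For each locally inner action $\alpha$ on $A$ there is a unique $[\beta^\alpha]\in\mathcal E_G(X)$ such that*
$$\alpha\otimes_X\mathrm{id}\ \sim\ \mathrm{id}\otimes_X\beta^\alpha\quad\text{on }A\otimes_XC_0(X,\mathcal K).$$
*The map $[\alpha]\mapsto[\beta^\alpha]$ is well defined and injective on exterior equivalence classes. It is bijective if $A$ is stable.*

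### Earlier work

Phillips and Raeburn [PR] classified locally unitary actions of abelian groups. Rosenberg [Ro] proved that pointwise unitary actions on continuous-trace algebras are locally unitary if $H^2(G,\mathbb T)$ is Hausdorff and $G_{\rm ab}$ is compactly generated. Packer [Pa] obtained Theorem A for elementary abelian groups. Theorems A and B are due to Echterhoff and Williams. Echterhoff and Nest [EN] later gave a more general description of $\operatorname{Br}_G(X)$.

The simplest complete proof of Theorems A and B known to me is that of [EW]. It builds a splitting of $\Phi$ through $H^2(G,C(X,\mathbb T))$. It identifies $\ker\Phi$ by Rosenberg's theorem and an extension of the Phillips–Raeburn theory. For Theorem B, it tensors $\alpha$ with an inverse in the Brauer group, applies a cocycle version of Rosenberg's theorem, classifies the resulting action, and undoes the twist.

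### What is new

The contribution is the proof, which makes three simplifications.

1. We implement actions by $H$ rather than by $G$. No Mackey obstruction has to be removed, and a single invariant gives both theorems.
2. The local lifting problem is solved directly, by making finitely many matrix coefficients positive (Proposition 2). This replaces both uses of Rosenberg's theorem and needs no slice theorem.
3. One formula, (3) below, replaces both the construction of the splitting and the Phillips–Raeburn realization theorem.

We quote no result from [EW], [EN], [Ro] or [PR], and use no cohomology with coefficients in $C(X,\mathbb T)$. The facts we need about Moore's topology are proved in Lemma 1. Brauer group theory enters only at the end, to identify $\mathcal E_G(X)$ with a direct summand of $\operatorname{Br}_G(X)$.

Several ideas are inherited. The open mapping theorem for the coboundary map is used in [Mo, Ro], and the role of $\Gamma$ being a Lie group is due to Rosenberg. Phase normalization goes back to Bargmann [Ba]. The transition-function argument is that of [PR], and families of regular cocycle representations are used in [HORR]. For finite groups, a version of Proposition 2 appears in [LU].

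## 2. Tools

We use four classical facts.

- **(F1)** A Borel homomorphism between Polish groups is continuous. A continuous surjective homomorphism between Polish groups is open and has a Borel section [BK, §1.2].
- **(F2)** A compactly generated locally compact abelian group is isomorphic to $\mathbb R^a\times\mathbb Z^b\times C$ with $C$ compact [HR, Theorem 9.8].
- **(F3)** The unitary group $\mathcal U$ of a separable infinite-dimensional Hilbert space is contractible in the strong topology. Hence every locally trivial principal $\mathcal U$-bundle over $X$ is trivial [DD].
- **(F4)** The centre of $M(A)$ is $C_b(\operatorname{Prim}A)$ (Dauns–Hofmann; see [RW, Appendix A]).

The groups $\mathcal U$, $\operatorname{Aut}\mathcal K$ and $UM(A)$ are Polish in the strong, point-norm and strict topologies respectively. Spaces of continuous maps carry the compact-open topology. We use the following two observations repeatedly.

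**(J) Joint continuity.** Let $E,F$ be Polish groups and let $Y$ be second countable, locally compact and Hausdorff. Suppose $u_y:E\to F$, $y\in Y$, are Borel homomorphisms and $y\mapsto u_y(h)$ is continuous for each $h$. Then $u_y(h)$ is jointly continuous.

Indeed, the Borel structure of the Polish group $C(Y,F)$ is generated by point evaluations, because uniform distance on a compact set is a supremum over a countable subset. So (F1) applies to $u:E\to C(Y,F)$. Taking $Y=\mathbb N\cup\{\infty\}$ shows that a sequence of continuous homomorphisms converging pointwise to a continuous homomorphism converges uniformly on compact sets.

**(N) Null sets.** A subgroup of $G$ containing a conull set $S$ is all of $G$, since $S\cap sS\ne\emptyset$ for every $s$. The same holds for $H$. Thus homomorphisms that agree almost everywhere agree everywhere, and a sequence of homomorphisms that converges almost everywhere converges everywhere.

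From now on $G$ is smooth, $H$ is a representation group, and our Hilbert space is $L^2(G,\ell^2)$. For Borel $\omega:G^2\to\mathbb T$, define unitaries
$$(L^\omega_s\eta)(t)=\omega(s,s^{-1}t)\,\eta(s^{-1}t).$$
They are Borel in $s$ by Fubini's theorem. If $\omega$ is a cocycle, then $L^\omega$ has multiplier $\omega$. If $\omega_n(s,\cdot)\to\omega(s,\cdot)$ almost everywhere, then $L_s^{\omega_n}\to L_s^\omega$ by dominated convergence.

Fix a unit vector $\xi$ and write $\operatorname{ph}z=z/|z|$. Choose a Borel section $\ell$ of $\operatorname{Ad}:\mathcal U\to\operatorname{Aut}\mathcal K$, and multiply it by scalars so that $\langle\ell(g)\xi,\xi\rangle\ge0$. Then $\ell(\operatorname{Ad}u)=\overline{\operatorname{ph}\langle u\xi,\xi\rangle}\,u$ whenever $\langle u\xi,\xi\rangle\ne0$. Since $\operatorname{Ad}$ is open, $\ell$ is continuous near the identity, and $\ell(\mathrm{id})=1$.

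Finally, we record two algebraic facts about $H$. If $V:G\to\mathcal U$ is Borel with multiplier $\partial f\cdot\omega_\chi$, then
$$\pi(zc(s))=\chi(z)\overline{f(s)}\,V_s\qquad(z\in Z,\ s\in G)\tag{1}$$
is a Borel homomorphism, hence a continuous unitary representation of $H$.

Also, **every character $\psi$ of $H$ is trivial on $Z$**, because $\omega_{\psi|_Z}=\partial(\psi\circ c)$ and $\operatorname{tg}$ is injective. We therefore identify the character group of $H$ with $\Gamma$. The topologies agree because compact subsets of $G$ lift to compact subsets of $H$.

## 3. Lifting projective representations

**Lemma 1.** *If cocycles $\omega_n$ converge in measure to $\omega_\chi$, then $\omega_n=\partial f_n\cdot\omega_{\chi_n}$ for some Borel functions $f_n\to1$ in measure and some $\chi_n\to\chi$ in $\widehat Z$. In particular, $\operatorname{tg}$ is a homeomorphism.*

*Proof.* Let $L^0(G^k,\mathbb T)$ be the Polish group of Borel functions modulo null sets, with convergence in measure. Let $\Omega\subseteq L^0(G^2,\mathbb T)$ be the image of the cocycles. We first check two facts of Moore [Mo].

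*The subgroup $\Omega$ is closed.* Suppose cocycles $\sigma_n$ converge almost everywhere to a Borel function $\sigma$. Then $L_s^{\sigma_n}\to L_s^\sigma$ for $s$ in a conull Borel set $S$. By (N), $\beta_s=\lim\operatorname{Ad}L_s^{\sigma_n}$ exists for all $s$ and defines a Borel homomorphism. Put $V_s=L^\sigma_s$ on $S$ and $V_s=\ell(\beta_s)$ elsewhere. The multiplier of $V$ is a cocycle. It equals $\lim\sigma_n(s,t)$ when $s,t,st\in S$, so it equals $\sigma$ almost everywhere.

*A cocycle $\sigma$ equal to $1$ almost everywhere is $\partial b$ with $b=1$ almost everywhere.* Indeed, $L_s^\sigma=L_s^1$ for almost all $s$, so $\operatorname{Ad}L^\sigma=\operatorname{Ad}L^1$ by (N). Define $b$ by $L_s^\sigma=b(s)L_s^1$.

Now
$$L^0(G,\mathbb T)\times\widehat Z\to\Omega,\qquad(f,\chi)\mapsto\partial f\cdot\omega_\chi,$$
is a continuous homomorphism of Polish groups. It is onto because $\operatorname{tg}$ is, so it is open by (F1). Hence $(\omega_n)$ lifts to a sequence $(f_n,\chi_n)\to(1,\chi)$. By the second fact, changing $f_n$ on a null set makes $\omega_n=\partial f_n\cdot\omega_{\chi_n}$ hold everywhere.

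It follows that the homomorphism $\omega\mapsto\operatorname{tg}^{-1}[\omega]$ is continuous. So is $\chi\mapsto\omega_\chi$, and therefore $\operatorname{tg}$ is a homeomorphism. ∎

Let $\mathcal P$ be the space of continuous homomorphisms $G\to\operatorname{Aut}\mathcal K$. Let $\mathcal R$ be the space of continuous homomorphisms $H\to\mathcal U$ that are scalar on $Z$. Both are metrizable. For $\pi\in\mathcal R$, the homomorphism $\operatorname{Ad}\pi$ factors through $G$, which gives a continuous map $\operatorname{Ad}:\mathcal R\to\mathcal P$. Two representations have the same image exactly when they differ by a character of $H$, that is, by an element of $\Gamma$.

**Proposition 2.** *The map $\operatorname{Ad}:\mathcal R\to\mathcal P$ is onto and open. If $G_{\rm ab}$ is compactly generated, it has a continuous section near every point of $\mathcal P$.*

*Proof.* **Surjectivity.** Given $\beta\in\mathcal P$, apply (1) to $V=\ell\circ\beta$. Its multiplier has the required form because $\operatorname{tg}$ is onto.

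**Openness.** Let $\beta_n\to\beta=\operatorname{Ad}\pi$. It suffices to lift a subsequence to a sequence converging to $\pi$. Put $\chi=\pi|_Z$ and
$$V_n(s)=\ell\bigl(\beta_n(s)\beta(s)^{-1}\bigr)\,\pi(c(s)).$$
Then $\operatorname{Ad}V_n=\beta_n$ and $V_n\to\pi\circ c$ pointwise. So the multipliers of the $V_n$ converge pointwise to $\omega_\chi$. Write them as $\partial f_n\cdot\omega_{\chi_n}$ by Lemma 1, and pass to a subsequence with $f_n\to1$ almost everywhere. Formula (1) gives lifts $\pi_n\in\mathcal R$ of $\beta_n$ that converge to $\pi$ almost everywhere on $H$. By (N) they converge to $\pi$ everywhere, and by (J) they converge in $\mathcal R$.

**Local sections.** Write $G_{\rm ab}=\mathbb R^a\times\mathbb Z^b\times C$ by (F2), and let $d=a+b$. Choose $h_1,\dots,h_d\in H$ mapping to the standard basis vectors of $\mathbb R^a\times\mathbb Z^b$. Consider
$$\operatorname{ev}:\Gamma\to\mathbb T^d,\qquad\gamma\mapsto(\gamma(h_k))_k.$$
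On $\Gamma=\mathbb R^a\times\mathbb T^b\times\widehat C$ this is $(t,z,\psi)\mapsto(e^{it},z)$. Since $\widehat C$ is discrete, $\operatorname{ev}$ is a local homeomorphism with discrete kernel.

Fix $\pi_0\in\mathcal R$. Near $\pi_0$, the function
$$p(\pi)=\bigl(\operatorname{ph}\langle\pi(h_k)\xi,\pi_0(h_k)\xi\rangle\bigr)_k\in\mathbb T^d$$
is defined and continuous. It satisfies $p(\pi_0)=1$ and $p(\gamma\pi)=\operatorname{ev}(\gamma)p(\pi)$. Composing with a local inverse of $\operatorname{ev}$ gives an open neighbourhood $W$ of $\pi_0$ and a continuous $r:W\to\Gamma$ with $\operatorname{ev}\circ r=p$ and $r(\pi_0)=1$.

If $\pi$ and $\gamma\pi$ both lie in $W$, then
$$\gamma\,r(\pi)\,r(\gamma\pi)^{-1}\in\ker\operatorname{ev}.\tag{2}$$
By shrinking $W$ we can force all three factors into any given neighbourhood of $1$. For the last two, this is continuity of $r$. For $\gamma$, it follows from
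$$|\gamma(h)-1|=\|(\gamma\pi)(h)\xi-\pi(h)\xi\|.$$
As $\ker\operatorname{ev}$ is discrete, we may choose $W$ so that the element (2) is always $1$. Then, for $\pi\in W$, the representation $r(\pi)^{-1}\pi$ depends only on $\operatorname{Ad}\pi$. Thus
$$\operatorname{Ad}\pi\longmapsto r(\pi)^{-1}\pi$$
is a section over $\operatorname{Ad}W$. Because $\operatorname{Ad}$ is open, this set is open and the section is continuous. ∎

## 4. The invariant

Let $A\in\mathcal{CR}(X)$ and let $U\subseteq X$ be open. As in [EW], a cutoff shows that the centre of $M(A_U)$ is $C_b(U)$. Indeed, by (F4) a central multiplier is a function $m\in C_b(\tau^{-1}U)$. For each $g\in C_c(U)$, the product $(g\circ\tau)m$ extends by zero to an element of $C_b(\operatorname{Prim}A)=C_b(X)\circ\tau$. Hence $m$ comes from a continuous function on $U$.

The inclusion $C(U,\mathbb T)\to UM(A_U)$ is continuous because $C_c(U)A_U$ is dense in $A_U$. Evaluation at $x\in U$ is strictly continuous on the centre, as one sees in any primitive quotient over $x$.

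A *lift* of an action $\alpha$ over $U$ is a strictly continuous homomorphism $u:H\to UM(A_U)$ with $\alpha_{q(h)}|_{A_U}=\operatorname{Ad}u_h$. Call $\alpha$ *locally liftable* if it has lifts over the sets of an open cover of $X$. Such an action is locally inner.

**Corollary 3.** *Suppose $G_{\rm ab}$ is compactly generated. Then every $C_0(X)$-linear action on $C_0(X,\mathcal K)$ is locally liftable, and so is every locally inner action on any $A\in\mathcal{CR}(X)$.*

*Proof.* An action of the first kind is a continuous map $X\to\mathcal P$. Compose it with the local sections of Proposition 2.

Now suppose $\alpha$ is inner on $A_U$, and let $x_0\in U$. The closed subgroup
$$\{(s,v):\alpha_s|_{A_U}=\operatorname{Ad}v\}\subseteq G\times UM(A_U)$$
maps onto $G$. By (F1) there is a Borel map $V:G\to UM(A_U)$ implementing $\alpha$. Write $V_sV_t=\sigma(s,t)V_{st}$ with $\sigma(s,t)\in C(U,\mathbb T)$. Evaluation at $x$ gives a cocycle $\sigma_x$.

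By (J), the map $x\mapsto\operatorname{Ad}L^{\sigma_x}$ from $U$ to $\mathcal P$ is continuous. After shrinking $U$ around $x_0$, Proposition 2 lifts it to a continuous map $x\mapsto\pi_x\in\mathcal R$. Thus
$$\pi_x(h)=f_h(x)L^{\sigma_x}_{q(h)}$$
with $f_h\in C(U,\mathbb T)$. The map $h\mapsto f_h$ is Borel because all its point evaluations are. Since each $\pi_x$ is multiplicative, $f_hf_k\,\sigma(q(h),q(k))=f_{hk}$. So $u_h=f_hV_{q(h)}$ is a Borel homomorphism, and by (F1) it is a lift over $U$. ∎

The rest of this section does not require compact generation.

Let $\alpha$ have lifts $u^i$ over an open cover $(U_i)$. Over $U_{ij}=U_i\cap U_j$, the unitaries $u^i_h$ and $u^j_h$ implement the same automorphism. Hence
$$u^i_h=\gamma_{ij}(h)\,u^j_h$$
for a homomorphism $\gamma_{ij}:H\to C(U_{ij},\mathbb T)$. By (J), we may regard $\gamma_{ij}$ as a continuous map $U_{ij}\to\Gamma$. These maps form a Čech cocycle.

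For $z\in Z$ the unitary $u^i_z$ is central, so $u^i|_Z$ likewise gives a continuous map $U_i\to\widehat Z$. Characters of $H$ are trivial on $Z$, so these maps agree on overlaps and define $\varphi:X\to\widehat Z$. Put
$$I(\alpha)=([\gamma_{ij}],\varphi)\in H^1(X,\underline\Gamma)\oplus C(X,\widehat Z).$$

This does not depend on the lifts, because the union of two families of lifts is again such a family. It is unchanged when $\alpha$ is transported by a $C_0(X)$-linear isomorphism, and $I(\mathrm{id})=1$.

**Proposition 4.** *Let $\alpha,\alpha'$ be locally liftable actions on $A\in\mathcal{CR}(X)$.*

*(a) $\alpha\sim\alpha'$ if and only if $I(\alpha)=I(\alpha')$.*

*(b) If $\beta$ is a locally liftable action on $C_0(X,\mathcal K)$, then $\alpha\otimes_X\beta$ is locally liftable and $I(\alpha\otimes_X\beta)=I(\alpha)I(\beta)$.*

*(c) Every element of $H^1(X,\underline\Gamma)\oplus C(X,\widehat Z)$ is the invariant of a locally liftable $C_0(X)$-linear action on $C_0(X,\mathcal K)$.*

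*Proof.* (a) Suppose $w$ implements $\alpha\sim\alpha'$ and the $u^i$ lift $\alpha$. Then the maps $h\mapsto w_{q(h)}u^i_h$ lift $\alpha'$. They have the same transition functions and the same restrictions to $Z$.

Conversely, suppose $I(\alpha)=I(\alpha')$, and take lifts $u^i$ of $\alpha$ and $v^i$ of $\alpha'$. After passing to a common refinement and multiplying the $v^i$ by continuous maps $U_i\to\Gamma$, we may assume that the transition functions are equal. Then the unitaries
$$w^i_h=v^i_h(u^i_h)^*$$
agree on overlaps. They depend only on $s=q(h)$, since $u^i|_Z=v^i|_Z$. Over $U_i$ they satisfy $\alpha'_s=\operatorname{Ad}w^i_s\circ\alpha_s$ and $w^i_{st}=w^i_s\alpha_s(w^i_t)$.

To glue them, take a locally finite partition of unity $(\rho_i)$ subordinate to the cover, and set $w_sa=\sum_iw^i_s(\rho_ia)$ for $a\in C_c(X)A$. In each primitive quotient over $U_i$, this is multiplication by the unitary image of $w^i_s$. So $w_s$ extends to a unitary multiplier of $A$ restricting to each $w^i_s$. Strict continuity and the two identities can be checked on the ideals $A_{U_i}$, whose sum is dense. Hence $\alpha\sim\alpha'$.

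(b) The algebra $A\otimes_XC_0(X,\mathcal K)\cong A\otimes\mathcal K$ has the same primitive spectrum as $A$, so it lies in $\mathcal{CR}(X)$. If $u^i$ and $v^i$ lift $\alpha$ and $\beta$, then $u^i\otimes v^i$ lifts $\alpha\otimes_X\beta$. Transition functions and restrictions to $Z$ multiply.

(c) Let $([\gamma_{ij}],\varphi)$ be given. For $\chi\in\widehat Z$, formula (1) gives a representation
$$\lambda^\chi(zc(s))=\chi(z)L_s^{\omega_\chi}.$$
By (J), $\lambda^\chi(h)$ is jointly continuous in $\chi$ and $h$. Let $M_\gamma$ be multiplication by $\gamma\in\Gamma$ on $L^2(G,\ell^2)$. The formula for $L^\omega$ gives
$$M_\gamma\lambda^\chi(h)M_\gamma^*=\gamma(h)\lambda^\chi(h).$$

The maps $x\mapsto M_{\gamma_{ij}(x)}$ form a continuous $\mathcal U$-valued Čech cocycle. By (F3) there are continuous maps $T_i:U_i\to\mathcal U$ with $T_i=T_jM_{\gamma_{ij}}$ on $U_{ij}$. Define
$$u^i_h(x)=T_i(x)\,\lambda^{\varphi(x)}(h)\,T_i(x)^*.\tag{3}$$
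Then $u^i_h=\gamma_{ij}(h)u^j_h$, and $u^i_z(x)=\varphi(x)(z)$ for $z\in Z$. So $\beta^x_{q(h)}=\operatorname{Ad}u^i_h(x)$ is well defined and jointly continuous, and $I(\beta)=([\gamma_{ij}],\varphi)$. ∎

## 5. Proofs of the theorems

If $G_{\rm ab}$ is compactly generated, Corollary 3 and Proposition 4 say that
$$I:\mathcal E_G(X)\longrightarrow H^1(X,\underline\Gamma)\oplus C(X,\widehat Z)\tag{4}$$
is a multiplicative bijection. In particular, $\mathcal E_G(X)$ is then an abelian group and (4) is an isomorphism.

### Proof of Theorem B

Let $\alpha$ be locally inner and let $[\beta]\in\mathcal E_G(X)$. Both actions are locally liftable by Corollary 3. By Proposition 4(a) and (b),
$$\alpha\otimes_X\mathrm{id}\sim\mathrm{id}\otimes_X\beta\iff I(\alpha)=I(\beta).$$
By (4), exactly one class $[\beta^\alpha]$ satisfies this. Proposition 4(a), applied to $A$ itself, shows that $\alpha\sim\alpha'$ if and only if $[\beta^\alpha]=[\beta^{\alpha'}]$.

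If $A$ is stable, write $A=A_0\otimes\mathcal K$. An isomorphism $\mathcal K\otimes\mathcal K\cong\mathcal K$ gives a $C_0(X)$-linear isomorphism $A\otimes\mathcal K\cong A$. It carries $\mathrm{id}\otimes_X\beta$ to a locally inner action on $A$ with invariant $I(\beta)$. This proves surjectivity. ∎

### Proof of Theorem A

**The formula for $\mathcal E_G(X)$.** Combine (4) with the isomorphism of topological groups $\operatorname{tg}:\widehat Z\to H^2(G,\mathbb T)$ from Lemma 1.

**The splitting, for any smooth $G$.** For $\pi\in\mathcal R$, the Mackey obstruction of $\operatorname{Ad}\pi$ is $\operatorname{tg}(\pi|_Z)$. This is continuous in $\pi$. Since $\operatorname{Ad}:\mathcal R\to\mathcal P$ is an open surjection, the Mackey obstruction is continuous on $\mathcal P$. So each $\Phi(\beta)$ is a continuous function on $X$.

Multipliers are unchanged by exterior equivalence and multiply under tensor products, so $\Phi$ is well defined and multiplicative on $\mathcal E_G(X)$. Send $\psi\in C(X,H^2(G,\mathbb T))$ to the class of a locally liftable action with invariant $(1,\operatorname{tg}^{-1}\circ\psi)$. By Proposition 4, this is a well-defined multiplicative right inverse of $\Phi$.

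**The Brauer group.** We use only the following foundational facts [CKRW, Lemma 3.1 and Theorem 3.6; RW, Chapters 5–7].

- $\operatorname{Br}_G(X)$ is the abelian group, under $\otimes_X$, of Morita classes over $X$ of $C_0(X)$-linear actions on continuous-trace algebras with spectrum $X$.
- Every class has a representative on a stable algebra. Two such systems have the same class exactly when they are exterior equivalent after transport by a $C_0(X)$-linear isomorphism.
- The Dixmier–Douady class is an isomorphism $\operatorname{Br}(X)\cong H^3(X;\mathbb Z)$. A stable algebra of class zero is $C_0(X)$-linearly isomorphic to $C_0(X,\mathcal K)$.

The forgetful map $\operatorname{Br}_G(X)\to H^3(X;\mathbb Z)$ is split by giving each algebra the trivial action. By the facts above, its kernel is $\mathcal E_G(X)$ modulo conjugation by $C_0(X)$-linear automorphisms $\theta$ of $C_0(X,\mathcal K)$.

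Such conjugation acts trivially, by the following argument from [EW]. Regard $\theta$ as a continuous map $X\to\operatorname{Aut}\mathcal K$. Put $w_s(x)=v\,\beta_s^x(v^*)$, where $\operatorname{Ad}v=\theta(x)$. This does not depend on the choice of $v$. It is jointly continuous because $\mathcal U\to\operatorname{Aut}\mathcal K$ has continuous local sections, namely the translates of $\ell$. It satisfies $\theta\beta_s\theta^{-1}=\operatorname{Ad}w_s\circ\beta_s$ and $w_{st}=w_s\beta_s(w_t)$.

So the kernel is $\mathcal E_G(X)$. This is therefore an abelian group even without compact generation, and
$$\operatorname{Br}_G(X)\cong\mathcal E_G(X)\oplus H^3(X;\mathbb Z).$$
The formula for $\mathcal E_G(X)$ now gives the formula for $\operatorname{Br}_G(X)$. ∎
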